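\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ctn}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}

\title[The radius of comparison for amenable group actions]{The radius of comparison for actions of amenable groups on simple AH algebras}
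\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $r\in[0,\infty]$ we construct a simple unital AH algebra $A_r$ with stable rank one and radius of comparison $r$ on which every countably infinite amenable group $G$ has, for every $r'\le r$, a pointwise outer action with $\rc(A_r\rtimes G)=r'$. More generally, for every countable amenable group we determine exactly which functions on the space of its subgroups have the form $H\mapsto\rc(A\rtimes_\alpha H)$ for a pointwise outer action on a simple unital AH algebra with stable rank one.
\end{abstract}

\maketitle

\section{Introduction}

Toms's radius of comparison \cite{Tom06} records how large a gap in rank is needed to force Cuntz subequivalence. Its behavior under crossed products was first studied for finite groups. For actions with the weak tracial Rokhlin property one has $\rc(A\rtimes G)\le\rc(A)/|G|$ \cite{AGP}, while for certain approximately inner actions the radius does not change \cite{ASV}. Asadi-Vasfi and Phillips \cite{AP} recently constructed actions of $\bZ/2\bZ$ with strictly intermediate behavior.

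For infinite groups, Hirshberg \cite{Hir} found an automorphism of a simple AH algebra with positive radius of comparison whose crossed product is $\mathcal Z$-stable. Asadi-Vasfi, Hirshberg and Seth \cite[Theorem 1.1]{AHS} then realized every pair $0\le r'\le r\le\infty$ as $(\rc(A\rtimes\bZ^d),\rc(A))$, for a pointwise outer action on a simple unital AH algebra with stable rank one. Their construction is built on the finite quotients of $\bZ^d$, and a new algebra is constructed for each $d$ and $r'$.

Here we treat all countable amenable groups, use a single algebra for each value of $r$, and prescribe the radii of comparison of the crossed products by all subgroups at once. We also show that nothing else can occur. Let $\Sub(G)\subseteq\{0,1\}^G$ be the compact space of subgroups of $G$.

\begin{dfn}\label{D:adm}
A function $\rho\colon\Sub(G)\to[0,\infty]$ is \emph{admissible} if:
\begin{enumerate}
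\item[(a)] $\rho(gHg^{-1})=\rho(H)$ for all $g$ and $H$;
\item[(b)] $\rho(H)\le\rho(K)$ whenever $K\subseteq H$, and $\rho(K)\le[H:K]\,\rho(H)$ if in addition the index is finite;
\item[(c)] $\{H:\rho(H)>t\}$ is an $F_\sigma$ set for every $t\ge0$.
\end{enumerate}
\end{dfn}

Condition (c) is vacuous if $G$ has only countably many subgroups, as $\bZ^d$ does.

\begin{thm}\label{T:main}
For every $r\in[0,\infty]$ there is a simple unital AH algebra $A_r$ with stable rank one which has the following property. Let $G$ be a countable amenable group, and let $\rho\colon\Sub(G)\to[0,\infty]$ satisfy $\rho(\{1\})=r$. Then the following are equivalent.
\begin{enumerate}
\item $\rho$ is admissible.
\item There is a pointwise outer action $\alpha$ of $G$ on $A_r$ such that $\rc(A_r\rtimes_\alpha H)=\rho(H)$ for every subgroup $H$.
\item There is a pointwise outer action $\alpha$ of $G$ on some simple separable unital exact uniformly McDuff C*-algebra $A$ such that $\rc(A\rtimes_\alpha H)=\rho(H)$ for every subgroup $H$.
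\end{enumerate}
\end{thm}

By a theorem of Vaccaro, the class in (3) contains all infinite dimensional simple unital AH algebras with stable rank one. So the theorem is a complete description in the setting of \cite{AHS}.

\begin{cor}\label{C:pairs}
Let $G$ be a countable amenable group and let $r,r'\in[0,\infty]$. There is a pointwise outer action of $G$ on a simple unital AH algebra $A$ with stable rank one such that $\rc(A)=r$ and $\rc(A\rtimes G)=r'$ if and only if
\[
r'\le r\quad(G\text{ infinite}),\qquad\qquad r/|G|\le r'\le r\quad(G\text{ finite}).
\]
One can always take $A=A_r$.
\end{cor}

For the existence statement, apply the theorem with $\rho(H)=\max(r',r/|H|)$ for finite $H$ and $\rho(H)=r'$ for infinite $H$.

\begin{rmk}
For $G=\bZ$, the possible sequences $r_n=\rc(A_r\rtimes_{\alpha^n}\bZ)$ are exactly those with $r_n\le r$ and $r_n\le r_{kn}\le kr_n$ for all $k,n\ge1$. For instance, $r_n=\sqrt n$ occurs on $A_\infty$. For $G=\bigoplus_{\bN}\bZ$, there is an action on $A_r$ such that the radius is $r$ for every finitely generated subgroup and $0$ for every other subgroup.
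\end{rmk}

\begin{rmk}
Question 1.3 of \cite{AHS} asks whether an outer action of an amenable group on a simple unital stably finite C*-algebra can increase the radius of comparison. For the algebras in Theorem~\ref{T:main}(3) it cannot. We do not settle that question for algebras outside this class.
\end{rmk}

Let us describe the construction. We begin with a nonsimple algebra of functions on cones over spaces of cosets $gL$. The fibers are Villadsen type algebras \cite{Vil}, and the fiber at the cone point is the universal UHF algebra $\cQ$. A coset with an $H$-orbit of size $m$, carrying a fiber of radius $w$, contributes $w/m$ to the radius of the crossed product by $H$.

As in \cite{Vil,HP,AHS}, we then make the algebra simple by adding small summands to the connecting maps. Point evaluations will not do, since $G$ need not have any nontrivial finite dimensional representations. We instead evaluate along factors of the Bernoulli shift, and embed the Bernoulli crossed product into a small corner of $\cQ$ by a theorem of Schafhauser. A space of cosets need not be a factor of the Bernoulli shift, and need not even carry an invariant measure. The cone over it, however, can be approximated by such factors (Lemma~\ref{L:Bern}).

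Section~\ref{S:prelim} lists the results we quote and proves three lemmas. Section~\ref{S:ctn} contains the construction, and Section~\ref{S:indep} shows that the resulting algebra depends only on $r$. In Section~\ref{S:nec} we prove (3)$\Rightarrow$(1), and in Section~\ref{S:comp} we compute the radii of comparison in our examples.

\section{Preliminaries}\label{S:prelim}

Let $B$ be a unital exact C*-algebra with $T(B)\ne\emptyset$. Traces are extended to matrices without normalization, $d_\tau(a)=\lim_n\tau(a^{1/n})$, and $\lesssim$ denotes Cuntz subequivalence. The algebra $B$ has \emph{$t$-comparison} if $a\lesssim b$ whenever $a,b\in M_\infty(B)_+$ satisfy $d_\tau(a)+t<d_\tau(b)$ for all $\tau\in T(B)$. The infimum of such $t\ge0$ is $\rc(B)$.

We use the following facts from \cite[Section 1]{Phi}. First, $a\lesssim b$ if and only if $(a-\ep)_+\lesssim b$ for all $\ep>0$. Second, $\|a-b\|<\ep$ implies $(a-\ep-\eta)_+\lesssim(b-\eta)_+$ for $\eta\ge0$. Third, if $f$ is a positive contraction, then
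\begin{equation}\label{E:cut}
(a-\ep)_+\lesssim\big((1-f)a(1-f)-\ep\big)_+\oplus f.
\end{equation}

Fix a free ultrafilter $\cU$ on $\bN$. For unital $A$ with $T(A)\ne\emptyset$, let $A_\cU$ be the norm ultrapower. Let $J\subseteq A_\cU$ be the ideal of sequences tending to zero along $\cU$ in the seminorm $\|a\|_{2,u}=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$, and set $A^\cU=A_\cU/J$. We call $A$ \emph{uniformly McDuff} if $T(A)\ne\emptyset$ and every matrix algebra maps unitally into $A^\cU\cap A'$.

We write $\cQ^0=\bigcup_jM_{j!}$, with the embeddings $y\mapsto\diag(y,\dots,y)$. Its completion is $\cQ$, with trace $\tr$.

\begin{thm}\label{T:quoted}
The following results are known.
\begin{enumerate}
\item (Schafhauser \cite{Sch}.) The C*-algebra of a countable amenable group embeds unitally in $\cQ$.
\item (Toms \cite[Theorem 5.1]{Tom09}.) A separable recursive subhomogeneous algebra with base spaces $X_k$ and matrix sizes $n_k$ has radius of comparison at most $\max_k\dim(X_k)/(2n_k)$.
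\item (Vaccaro \cite{Vac}.) An infinite dimensional simple unital AH algebra with stable rank one has uniform property $\Gamma$. By \cite[Theorem 4.6]{CETW}, it is therefore uniformly McDuff.
\item (Gardella \cite[Theorem B]{Gar}, extending \cite{OAI} and building on \cite{SW}.) Let a countable amenable group $G$ act on a separable unital $\mathcal Z$-stable C*-algebra $P$ with $T(P)\ne\emptyset$. Then every matrix algebra maps unitally into the fixed point algebra $(P^\cU\cap P')^G$.
\item (R{\o}rdam \cite[Corollary 4.6]{Ror}.) If $B$ is simple, unital and exact with $T(B)\ne\emptyset$, then $B\otimes\cQ$ has $0$-comparison.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:McD}
Let a countable amenable group $G$ act on a separable unital uniformly McDuff C*-algebra $A$. Then every matrix algebra $M_N$ maps unitally into $(A^\cU\cap A')^G$.
\end{lem}

\begin{proof}
By reindexing, the commutant in $A^\cU$ of any separable subset contains a unital copy of $M_2$. So there are separable $G$-invariant subalgebras $P_1\subseteq P_2\subseteq\cdots$ of $A^\cU$, with $P_1$ the image of $A$, such that $P_{k+1}\cap P_k'$ contains a unital copy of $M_2$. The closure $P$ of their union absorbs $M_{2^\infty}$, and hence $\mathcal Z$.

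Limit traces on $A^\cU$ restrict to traces on $P$, so the uniform $2$-seminorm of $P$ dominates that of $A^\cU$. Theorem~\ref{T:quoted}(4) therefore gives contractions in $A^\cU$ which, up to an arbitrarily small error in the uniform $2$-norm, are matrix units for a unital copy of $M_N$, commute with a given finite subset of $A$, and are fixed by a given finite subset of $G$. A diagonal sequence argument makes all these relations exact.
\end{proof}

\begin{ntn}\label{N:cone}
Let $G$ act on $[0,1]^G$ and on $\Sigma=\{0,1\}^G$ by $(gz)(h)=z(g^{-1}h)$. For a nonempty compact set $\cK\subseteq\Sub(G)$, put
\[
\Omega(\cK)=\{1_{gL}:g\in G,\ L\in\cK\},\qquad Z(\cK)=\{\lambda\omega:\lambda\in[0,1],\ \omega\in\Omega(\cK)\}.
\]
For each $g$, the set of $\omega\in\Omega(\cK)$ with $\omega(g)=1$ is $\{1_{gL}:L\in\cK\}$, which is compact. It follows that $\Omega(\cK)$ is locally compact and zero dimensional, that $Z(\cK)$ is compact, and that $Z(\cK)\setminus\{0\}\cong(0,1]\times\Omega(\cK)$. The stabilizer of $1_{gL}$ is $gLg^{-1}$.

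Two points of $[0,1]^G$ are \emph{$(F,\ep)$-close} if they differ by at most $\ep$ at every element of $F$.
\end{ntn}

\begin{lem}\label{L:Bern}
Let $z\in Z(\cK)$, let $F\subseteq G$ be finite, and let $\ep>0$. There is an equivariant map $\Theta\colon\Sigma\to[0,1]^G$ such that:
\begin{enumerate}
\item each coordinate of $\Theta(\beta)$ depends on only finitely many coordinates of $\beta$;
\item every point of $\Theta(\Sigma)$ is $(F,\ep)$-close to a point of $Z(\cK)$;
\item some point of $\Theta(\Sigma)$ is $(F,\ep)$-close to $z$.
\end{enumerate}
\end{lem}

\begin{proof}
After enlarging $F$ and translating $z$, we may assume that $1\in F$ and $z=\lambda1_L$ with $L\in\cK$. Let $S=L\cap F^{-1}F$, and let $|\cdot|$ be the word length on the group generated by $S$. Define $\varphi(h)=\lambda\max(0,1-\ep|h|)$ on this group, and $\varphi=0$ elsewhere. Then $\varphi$ has finite support and is $(F,\ep)$-close to $z$.

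Let $E$ be the finite set of those $g$ for which $g\varphi$ does not vanish on $F$. Let $g\in E$, say $(g\varphi)(h_0)\ne0$ with $h_0\in F$. For $h\in F\cap gL$ we have $h_0^{-1}h\in S$, so $|(g\varphi)(h)-(g\varphi)(h_0)|\le\ep$. Also $g\varphi$ vanishes off $gL$. Thus $g\varphi$ is $(F,\ep)$-close to $(g\varphi)(h_0)\cdot1_{gL}\in Z(\cK)$.

Call $g$ \emph{marked} for $\beta\in\Sigma$ if $\beta(g)=1$ and $\beta(gh)=0$ for all $h\in E^{-1}E\setminus\{1\}$. Set
\[
\Theta(\beta)=\sum_{g\text{ marked for }\beta}g\varphi .
\]
This map is equivariant and satisfies (1). At most one element of $E$ is marked, so on $F$ the function $\Theta(\beta)$ is either zero or a single translate of $\varphi$. This proves (2). By equivariance, it also shows that all values lie in $[0,1]$. Finally, $\Theta(1_{\{1\}})=\varphi$, which gives (3).
\end{proof}

Let a group $H$ act on a zero dimensional locally compact Hausdorff space $\Omega$. A \emph{tower} of height $k$ consists of a compact open set $U$ and elements $h_1,\dots,h_k\in H$ such that the \emph{levels} $h_aU$ are pairwise disjoint. A \emph{castle} is a finite family of pairwise disjoint towers.

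\begin{lem}\label{L:castle}
If every $H$-orbit in $\Omega$ has at least $m$ points, then every compact subset of $\Omega$ is covered by a castle whose towers all have height at least $m$.
\end{lem}

\begin{proof}
The compact set is covered by finitely many compact open sets $O$, each of which has $m$ disjoint translates $O=h_1O,h_2O,\dots,h_mO$. So it suffices to enlarge a given castle, with union $Y$, so as to cover one such $O$.

First add the tower with base $O\setminus\bigcup_ah_a^{-1}Y$ and elements $h_1,\dots,h_m$. The part of $O$ which is still uncovered is a disjoint union of compact open sets $O_a$ with $h_aO_a\subseteq Y$. For each $a$ in turn, subdivide the bases so that every level is contained in, or disjoint from, $h_aO_a$. For each level $D\subseteq h_aO_a$, add $h_a^{-1}D$ as a new level of the tower containing $D$. The new levels partition $O_a$, and no height decreases.
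\end{proof}

\section{Construction}\label{S:ctn}

Let $G$ be a countable amenable group, let $\rho$ be admissible, and let $r=\rho(\{1\})$.

\begin{ctn}\label{Ctn}
We make the following choices and definitions. Those in (1) and (2) are made once and for all, independently of $G$ and $\rho$.
\begin{enumerate}
\item Fix projections $p_1\le p_2\le\cdots$ in $\cQ^0$ with $\tr(p_n)=\kappa_n=n/(n+1)$. Set $q_n=p_{n+1}-p_n$.

\item For $w\ge0$ and $j\in\bN$, let
\[
X_{w,j}=(S^2)^{\lfloor wj!\rfloor}\times\{0,1\}^j,\qquad V_{w,j}=C(X_{w,j},M_{j!}).
\]
For $1\le l\le j+1$, let $\pi_l\colon X_{w,j+1}\to X_{w,j}$ select the $l$-th block of $\lfloor wj!\rfloor$ sphere coordinates and forget the last binary digit. Let $V_w$ be the direct limit of the $V_{w,j}$ under $f\mapsto\diag(f\circ\pi_1,\dots,f\circ\pi_{j+1})$. The constant functions form a unital copy of $\cQ$ in $V_w$.

Any $x_j\in X_{w,j}$ is the first term of a sequence $(x_k)_{k\ge j}$ with $\pi_l(x_{k+1})=x_k$ for all $k$ and $l$. Evaluation at such a sequence is a homomorphism $\chi\colon V_w\to\cQ$ which is the identity on $\cQ$ and maps each $V_{w,k}$ into some $M_{k'!}$. Fix a countable family $\mathcal X_w$ of these homomorphisms, with starting points dense in every $X_{w,j}$. This family separates the points of $V_w$.

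\item Let $W=\{0\}\cup(\mathbb Q\cap(0,r))$. By Definition~\ref{D:adm}(c), there is a sequence of pairs $(\cK_i,w_i)$, with $\cK_i\subseteq\Sub(G)$ nonempty and compact and with $w_i\in W$, such that:
\begin{itemize}
\item $\rho\ge w_i$ on $\cK_i$;
\item for each $w\in W$, the sets $\cK_i$ with $w_i=w$ cover $\{H:\rho(H)>w\}$;
\item each $w\in W$ occurs infinitely often, and $\cK_1$ consists of the trivial subgroup.
\end{itemize}
The last condition is arranged by adding pairs $(\{\{1\}\},w)$. Put $\Omega_i=\Omega(\cK_i)$ and $Z_i=Z(\cK_i)$.

\item Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $G$. Consider the triples $(i,z,\chi)$, where $z$ runs through a countable dense subset of $Z_i$ and $\chi\in\mathcal X_{w_i}$. Let $(i_n,z_n,\chi_n)_{n\in\bN}$ be a sequence in which each triple occurs infinitely often. Let $\Theta_n$ be given by Lemma~\ref{L:Bern} for $z_n\in Z_{i_n}$, $F_n$ and $1/n$. Set $Z_{i,\infty}=Z_i$ and
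\[
Z_{i,n}=Z_i\cup\bigcup_{k\ge n,\ i_k=i}[0,1]\cdot\Theta_k(\Sigma).
\]
These sets are invariant under $G$ and under multiplication by $[0,1]$. By Lemma~\ref{L:Bern}(2), they are compact and decrease to $Z_i$ as $n\to\infty$.

\item For $n\in\bN\cup\{\infty\}$, let
\[
\cC_n=\cQ+\bigoplus_iC_0(Z_{i,n}\setminus\{0\},V_{w_i}).
\]
Thus an element $f$ of $\cC_n$ is a family of continuous functions $f_i\colon Z_{i,n}\to V_{w_i}$ with a common value $f(0)\in\cQ$ at $0$, such that $\|f_i-f(0)\|\to0$. The group acts by $\gamma_g(f)_i(z)=f_i(g^{-1}z)$, fixing the constants $\cQ$. The restriction maps $R_{m,n}\colon\cC_n\to\cC_m$ are equivariant, and $\cC_\infty=\varinjlim\cC_n$. For $n\in\bN$, set $C_n=p_n\cC_np_n$.

\item Let $\cC_{n,j}$ consist of those $f\in\cC_n$ such that $f(0)\in M_{j!}$, each $f_i$ takes values in $V_{w_i,j}$ and depends only on $z|_{F_j}$, and $f_i$ is constant for $i>j$. These algebras increase with $j$ and have dense union in $\cC_n$. We have $\cC_{n,j}=C(T_{n,j},M_{j!})$, where $T_{n,j}$ is obtained from
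\[
\bigsqcup_{i\le j}\big(Z_{i,n}|_{F_j}\big)\times X_{w_i,j}
\]
by collapsing to one point the set where the first coordinate is $0$. The spaces $T_{n,j}$ are compact, metrizable, connected and finite dimensional, and they decrease to $T_{\infty,j}$ as $n\to\infty$. The algebras $C_{n,j}=p_n\cC_{n,j}p_n$, for $j$ so large that $p_1,\dots,p_n\in M_{j!}$, are called the \emph{finite stages} of $C_n$.

\item Define $\theta_n\colon C_n\to C(\Sigma)\otimes p_n\cQ p_n$ by
\[
\theta_n(f)(\beta)=\chi_n\big(f_{i_n}(\Theta_n(\beta))\big).
\]
This homomorphism is equivariant. It maps each finite stage into an algebra $C(\{0,1\}^{F_k})\otimes p_nM_{k!}p_n$.

\item The crossed product $C(\Sigma)\rtimes G$ is the C*-algebra of the amenable group $(\bZ/2\bZ)\wr G$. By Theorem~\ref{T:quoted}(1), there is a unital embedding
\[
\iota_n\colon(C(\Sigma)\rtimes G)\otimes p_n\cQ p_n\to q_n\cQ q_n .
\]
After conjugating by a unitary, we may assume that $\iota_n$ maps all the finite dimensional algebras in (7) into $\cQ^0$. This is the usual perturbation argument for an increasing sequence of finite dimensional subalgebras of an AF algebra; see \cite[Section III.3]{Dav}. Set
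\[
\psi_n=\iota_n\circ\theta_n,\qquad\phi_n=R_{n+1,n}+\psi_n\colon C_n\to C_{n+1},\qquad A=\varinjlim(C_n,\phi_n).
\]
The composed maps have the form
\begin{equation}\label{E:split}
\phi_{m,n}=R_{m,n}+\Psi_{m,n},
\end{equation}
where $\Psi_{m,n}=\sum_{k=n}^{m-1}\psi_k\circ\phi_{k,n}$ is a unital homomorphism from $C_n$ to $(p_m-p_n)\cQ(p_m-p_n)$.

\item Let $u_g$ denote the canonical unitaries in a crossed product. Define unitary representations $v^n$ of $G$ in $p_n\cQ p_n$ by
\[
v^1_g=p_1,\qquad v_g^{n+1}=v_g^n+\iota_n(u_g\otimes v_g^n).
\]
Since $\gamma$ fixes $\cQ$, the formula $\alpha^n_g=\Ad(v^n_g)\circ\gamma_g$ defines an action on $C_n$. For every subgroup $H$, the map which is the identity on $C_n$ and sends $u_h$ to $v_h^nu_h$ is an isomorphism
\begin{equation}\label{E:corner}
C_n\rtimes_{\alpha^n}H\cong p_n(\cC_n\rtimes_\gamma H)p_n .
\end{equation}
\end{enumerate}
\end{ctn}

\begin{lem}\label{L:data}
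In Construction~\ref{Ctn}, the following hold.
\begin{enumerate}
\item For every subgroup $H$ we have $\rho(H)=\sup\{w_i/|H\omega|:i\in\bN,\ \omega\in\Omega_i\}$, where infinite orbits contribute $0$.
\item If $f\in C_n$ and $\psi_k(R_{k,n}f)=0$ for all $k\ge n$, then $R_{\infty,n}f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\omega=1_{gL}$ with $L\in\cK_i$, and suppose that $|H\omega|=[H:H\cap gLg^{-1}]$ is finite. By admissibility,
\[
w_i\le\rho(gLg^{-1})\le\rho(H\cap gLg^{-1})\le|H\omega|\,\rho(H).
\]
Conversely, let $w$ be rational with $0<w<\rho(H)$. Then $w\in W$, so $H\in\cK_i$ for some $i$ with $w_i=w$. The point $1_H\in\Omega_i$ is fixed by $H$.

(2) Fix a triple $(i,z,\chi)$ as in Construction~\ref{Ctn}(4). For the indices $k\ge n$ at which it occurs, $\chi\circ f_i$ vanishes on $\Theta_k(\Sigma)$. By Lemma~\ref{L:Bern}(3), these sets contain points converging to $z$. So $\chi(f_i(z))=0$. As the triple was arbitrary, every $f_i$ vanishes on $Z_i$.
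\end{proof}

\begin{prp}\label{P:basic}
In Construction~\ref{Ctn}, the following hold.
\begin{enumerate}
\item $A$ is simple.
\item $A$ is the direct limit of finite stages $C_{n,j_n}$ with $j_n\to\infty$. It is an infinite dimensional unital AH algebra with stable rank one.
\item The actions $\alpha^n$ induce an action $\alpha$ of $G$ on $A$.
\item $\alpha$ is pointwise outer.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Suppose that the image of $f\in C_n$ lies in a proper ideal of $A$. For $k\ge n$, the element $\psi_k(\phi_{k,n}f)=q_k\phi_{k+1,n}(f)$ lies in the simple unital subalgebra $p_{k+1}\cQ p_{k+1}$ of $C_{k+1}$, and its image lies in the ideal. So it is zero. Hence $\phi_{k,n}f=R_{k,n}f$ for all $k\ge n$, and Lemma~\ref{L:data}(2) gives $\|\phi_{k,n}f\|\to0$. Thus the ideal is zero.

(2) Each $\phi_n$ maps finite stages into finite stages. Choose $j_n$ inductively so that $C_{n,j_n}$ contains the images of $C_{n-1,j_{n-1}}$ and of all finite stages $C_{k,j}$ with $k,j\le n$. Then $A=\varinjlim C_{n,j_n}$.

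On these algebras $R_{n+1,n}$ is a diagonal map, and $\psi_n$ is unitarily equivalent to a direct sum of point evaluations. So $A$ is a simple unital AH algebra with diagonal maps. It has stable rank one by \cite[Theorem 4.1]{EHT}. It is infinite dimensional because it contains $p_1\cQ p_1$ unitally.

(3) The map $R_{n+1,n}$ commutes with $\gamma$ and fixes $\cQ$. Also
\[
\theta_n(\alpha_g^n(f))=(u_g\otimes v_g^n)\theta_n(f)(u_g\otimes v_g^n)^*,
\]
and $\gamma$ fixes the range of $\iota_n$. Hence $\phi_n\circ\alpha^n_g=\alpha_g^{n+1}\circ\phi_n$.

(4) Let $y_n\in C_n$ be the function $z\mapsto z(1)p_n$ on $Z_{1,n}$, and zero on the other $Z_{i,n}$. It is central in $C_n$, so the images of the $y_n$ form a central sequence in $A$. If $g\ne1$, then $\alpha_g^n(y_n)-y_n$ has norm $1$ at the point $1_{\{1\}}\in Z_1$. By \eqref{E:split}, its image in $A$ has norm $1$. So $\alpha_g$ is not inner.
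\end{proof}

\section{Independence of the algebra from the action}\label{S:indep}

Elliott, Li and Niu \cite{ELN} showed that Villadsen algebras do not depend on the choice of evaluation points. We adapt their idea to our system.

\begin{prp}\label{P:indep}
Up to isomorphism, the algebra $A$ of Construction~\ref{Ctn} depends only on $r$.
\end{prp}

\begin{proof}
Use primes for a second instance of the construction with the same $r$, possibly for another group.

\emph{Step 1: identifying $\cC_\infty$ with $\cC'_\infty$.}
Write $V_w=C(\{0,1\}^\bN)\otimes V_w^\circ$, where $V_w^\circ=\varinjlim V^\circ_{w,j}$ is defined as $V_w$ is, but without the binary digits. For $w\in W$, let
\[
Y_w=\bigsqcup_{i:\,w_i=w}\Omega_i\times\{0,1\}^\bN .
\]
Then $\cC_\infty=\cQ+\bigoplus_{w\in W}C_0((0,1]\times Y_w,V_w^\circ)$. The union of the $\cC_{\infty,j}$ is spanned by $\cQ^0$ and the functions $(\lambda,y)\mapsto1_O(y)f(\lambda)$, where $O\subseteq Y_w$ is compact and open and $f\in C_0((0,1],V^\circ_{w,j})$ for some $j$.

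Each $Y_w$ is second countable, locally compact, noncompact and zero dimensional, and has no isolated points. So it is a disjoint union of a countably infinite family of Cantor sets. Homeomorphisms $Y_w\cong Y'_w$ now identify $\cC_\infty$ with $\cC'_\infty$. This identification fixes $\cQ$, each $\cC_{\infty,j}$ is contained in some $\cC'_{\infty,j'}$, and vice versa.

\emph{Step 2: standard maps.}
Let $S$ be a finite stage of $C_n$ and let $m>n$. Call a homomorphism from $S$ to a finite stage of $C'_m$ \emph{standard} if it has the form $\Lambda+\Psi$, where:
\begin{itemize}
\item $\Lambda\colon S\to p_n\cC'_mp_n$ fixes the constants in $S$, and $R'_{\infty,m}\circ\Lambda=R_{\infty,n}|_S$;
\item $\Psi$ is a unital homomorphism into a finite dimensional subalgebra of $(p_m-p_n)\cQ^0(p_m-p_n)$.
\end{itemize}
We use the same term with either system as source and either system as target. The connecting maps are standard, and so are compositions of standard maps.

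Standard maps $S\to C'_m$ exist for every $m>n$. Indeed, $R_{\infty,n}(S)\subseteq\cC'_{\infty,j'}$ for some $j'$, which we take to be large. Each set $Z'_i|_{F'_{j'}}$ is a finite union of segments starting at $0$. It is a tree, and hence a retract of $Z'_{i,m}|_{F'_{j'}}$. These retractions give a section $\cC'_{\infty,j'}\to\cC'_{m,j'}$ of the restriction map which fixes the constants, and composing it with $R_{\infty,n}$ gives $\Lambda$. For $\Psi$, take a multiple of $f\mapsto f(0)$.

\emph{Step 3: uniqueness.}
Let $S=C_{n,j}$, let $\mathcal F\subseteq S$ be finite, and let $\ep>0$. We claim that there is $m>n$ with the following property. Let $\xi$ be a standard map from a finite stage of $C_m$ containing $\phi_{m,n}(S)$ to some $C_k$. Then, for all large $l$, the maps $\phi_{l,k}\circ\xi\circ\phi_{m,n}$ and $\phi_{l,n}$ agree to within $\ep$ on $\mathcal F$, after conjugating one of them by a unitary of $p_l\cQ^0p_l$.

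Fix a metric on $T_{n,j}$. Choose $\eta>0$ such that the elements of $\mathcal F$ vary by less than $\ep/2$ over distances less than $2\eta$. A finite rank homomorphism $S\to\cQ^0$ is a sum of point evaluations. Composing it with $\tr$ gives a finitely supported measure on $T_{n,j}$ with rational masses. Suppose that two such homomorphisms have the same unit, and that one measure can be carried to the other by moving rational masses through distances less than $2\eta$. Then the homomorphisms agree to within $\ep/2$ on $\mathcal F$, up to a unitary of the corresponding corner of $\cQ^0$.

By Lemma~\ref{L:data}(2), the closure of the union of the supports of the measures of the maps $\Psi_{m,n}|_S$ contains $T_{\infty,j}$. So there are $m_0$, a number $c>0$, and a finite set $N\subseteq T_{n,j}$, such that:
\begin{itemize}
\item the open $\eta$-balls about the points of $N$ cover $T_{\infty,j}$, and each of them meets $T_{\infty,j}$;
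\item for $m\ge m_0$, the measure of $\Psi_{m,n}|_S$ gives mass at least $c$ to every point of $N$.
\end{itemize}
Choose $m\ge m_0$ such that $1-\kappa_m<c$ and $T_{m,j}$ lies in the open $\eta$-neighborhood of $T_{\infty,j}$. Since $T_{\infty,j}$ is connected, any two points of $T_{m,j}$ are joined by a chain with steps shorter than $2\eta$ whose intermediate points are distinct elements of $N$.

Write $\phi_{l,k}\circ\xi=\Lambda+\Psi$ in standard form. On $S$ we have
\begin{align*}
\phi_{l,k}\circ\xi\circ\phi_{m,n}&=\Lambda R_{m,n}+\big[\Psi_{m,n}+\Psi\,\Psi_{m,n}+\Psi R_{m,n}\big],\\
\phi_{l,n}&=R_{l,n}+\big[\Psi_{m,n}+\Psi_{l,m}\Psi_{m,n}+\Psi_{l,m}R_{m,n}\big].
\end{align*}
The terms outside the brackets have the same image in $\cC_\infty$. So they agree to within $\ep/2$ on $\mathcal F$ when $l$ is large.

The two brackets have unit $p_l-p_n$. Their middle terms have the same measure, since both $\Psi$ and $\Psi_{l,m}$ multiply the trace of a constant by $(\kappa_l-\kappa_m)/\kappa_m$. The measures of their last terms are supported in $T_{m,j}$ and have the same total mass, which is less than $c$. Split these two measures into pairs of atoms of equal rational mass. For each pair, join the two atoms by a chain as above, and shift that amount of mass one step along each link of the chain. The total mass moved out of any point of $N$ is less than $c$, and can be taken from the common term $\Psi_{m,n}$. This carries the measure of one bracket to that of the other by moves shorter than $2\eta$, and proves the claim.

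\emph{Step 4: intertwining.}
Steps 2 and 3 hold with the two systems exchanged. We construct maps back and forth between finite stages, alternately. At each step, first apply a connecting map as long as Step 3 requires for the current finite set and tolerance. Then cross to the other system by a standard map. Finally, follow this by a connecting map and an inner automorphism, so that the preceding triangle commutes to within its prescribed tolerance. This is possible by Step 3, because the intervening composition is standard up to a unitary. With exhausting finite stages and finite sets, and summable tolerances, this is an Elliott approximate intertwining. Hence $A\cong A'$.
\end{proof}

We define $A_r$ to be the algebra obtained from the trivial group and the value $r$.

\section{Restrictions on the radius of comparison of crossed products}\label{S:nec}

In this section $A$ is any simple separable unital exact uniformly McDuff C*-algebra, and $\alpha$ is any pointwise outer action of a countable amenable group $G$ on $A$. For a subgroup $H$, write $B_H=A\rtimes_\alpha H$. This algebra is exact, has a tracial state, and is simple by \cite[Theorem 3.1]{Kis}.

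The next lemma reduces comparison in $B_H$ to comparison of a small element of $A$ with a large one. The idea of proving comparison modulo the trace-kernel ideal, and dealing with the small error separately, comes from Matui and Sato \cite{MS}.

\begin{lem}\label{L:cut}
Let $g_1,\dots,g_m\in G$, let $0<s<t$, and let $a,b\in M_\infty(B_H)_+$ satisfy $d_\tau(a)+mt<d_\tau(b)$ for all $\tau\in T(B_H)$. For any $\ep,\delta>0$ there are $a'\in M_\infty(B_H)_+$ and $e,c\in M_\infty(A)_+$ such that $d_\tau(e)\le\delta$ and $d_\tau(c)\ge s$ for all $\tau\in T(A)$, and such that, in $B_H$,
\[
(a-\ep)_+\lesssim a'\oplus e\qquad\text{and}\qquad a'\oplus\bigoplus_{j=1}^m\alpha_{g_j}(c)\lesssim b .
\]
\end{lem}

\begin{proof}
Decreasing $t$ and $\ep$, we may assume that $t$ is rational and $(1-\ep)t>s$. Say $a\in M_k(B_H)$. Choose a projection $p\in M_l(\cQ^0)$ with trace $t$. By Theorem~\ref{T:quoted}(5),
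\[
y=(a\otimes1)\oplus(1\otimes p)^{\oplus m}\lesssim b\otimes1\quad\text{in }B_H\otimes\cQ .
\]
So there is $N$ such that $p\in M_l(M_N)$ and $\|x^*(b\otimes1)x-y\|<\ep$ for some rectangular matrix $x$ over $B_H\otimes M_N$.

Lemma~\ref{L:McD} provides a unital homomorphism $\mu\colon M_N\to(A^\cU\cap A')^G$. Its range commutes with $B_H$ in $A^\cU\rtimes H$, so we get a homomorphism
\[
B_H\otimes M_N\to A^\cU\rtimes H=(A_\cU\rtimes H)/(J\rtimes H).
\]
Lift the image of $x$ to a matrix $\tilde x$ over $A_\cU\rtimes H$, and lift $\mu(p)$ to a positive contraction $\tilde p\in M_l(A_\cU)$. Since $\mu(p)$ is $G$-invariant, the element
\[
\Delta=\tilde x^*b\tilde x-\Big(a\oplus\bigoplus_j\alpha_{g_j}(\tilde p)\Big)
\]
has norm less than $\ep$ modulo $J\rtimes H$.

An approximate unit of $J$ is also one for $J\rtimes H$, and so are its translates under $G$. Hence there is a positive contraction $f\in J$ such that $\|(1-\tilde f)\Delta(1-\tilde f)\|<\ep$, where
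\[
\tilde f=(1_k\otimes f)\oplus\bigoplus_j\big(1_l\otimes\alpha_{g_j}(f)\big).
\]
Represent $f$ and $\tilde p$ by sequences of positive contractions $(f_n)$ and $(\tilde p_n)$. Replacing $f_n$ by $(f_n-\|f_n\|_{2,u}^{1/2})_+$ does not change $f$, and ensures that $\sup_{\tau\in T(A)}d_\tau(f_n)\to0$ along $\cU$. Set
\begin{gather*}
a'_n=\big((1-f_n)a(1-f_n)-\ep\big)_+,\qquad e_n=1_k\otimes f_n,\\
c_n=\big((1-f_n)\tilde p_n(1-f_n)-\ep\big)_+ .
\end{gather*}
Apply the canonical homomorphism $A_\cU\rtimes H\to(B_H)_\cU$ to the norm estimate. It follows that $a'_n\oplus\bigoplus_j\alpha_{g_j}(c_n)\lesssim b$ for $\cU$-almost all $n$. By \eqref{E:cut}, we also have $(a-\ep)_+\lesssim a'_n\oplus e_n$.

The sequence $(c_n)$ represents $(1-\ep)\mu(p)$ in $M_l(A^\cU)$, so $\tau(c_n)\to(1-\ep)t$ along $\cU$, uniformly in $\tau\in T(A)$. Since $d_\tau(c_n)\ge\tau(c_n)$, the elements $a'_n$, $e_n$ and $c_n$ have the required properties for $\cU$-almost all $n$.
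\end{proof}

\begin{dfn}
Let $s,\delta>0$. A subgroup $H$ has \emph{property $\mathrm P(s,\delta)$} if $e\lesssim c$ in $B_H$ whenever $e,c\in M_\infty(A)_+$ satisfy $d_\tau(e)\le\delta$ and $d_\tau(c)\ge s$ for all $\tau\in T(A)$.
\end{dfn}

\begin{prp}\label{P:crit}
\mbox{}
\begin{enumerate}
\item If $\rc(B_H)<s-\delta$, then $H$ has property $\mathrm P(s,\delta)$.
\item If $H$ has property $\mathrm P(s,\delta)$ and $K\subseteq H$ has finite index $m$, then $\rc(B_K)\le ms$. In particular, $\rc(B_H)\le s$.
\end{enumerate}
\end{prp}

\begin{proof}
Part (1) holds because traces on $B_H$ restrict to traces on $A$.

For (2), write $H=\bigsqcup_{j=1}^mg_j^{-1}K$ with $g_1=1$. The elements $u_{g_j}^*$ form an orthonormal basis of $B_H$ as a right Hilbert $B_K$-module. Left multiplication is therefore a homomorphism $B_H\to M_m(B_K)$, and it sends $y\in A$ to $\diag(\alpha_{g_1}(y),\dots,\alpha_{g_m}(y))$.

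Let $t>s$, and let $a,b\in M_\infty(B_K)_+$ satisfy $d_\tau(a)+mt<d_\tau(b)$ for all $\tau\in T(B_K)$. Given $\ep>0$, apply Lemma~\ref{L:cut} to $K$. The resulting elements satisfy $e\lesssim c$ in $B_H$. Hence, in $B_K$,
\[
(a-\ep)_+\lesssim a'\oplus e\lesssim a'\oplus\bigoplus_j\alpha_{g_j}(e)\lesssim a'\oplus\bigoplus_j\alpha_{g_j}(c)\lesssim b .
\]
So $B_K$ has $mt$-comparison for every $t>s$.
\end{proof}

\begin{prp}\label{P:nec}
The function $H\mapsto\rc(B_H)$ is admissible.
\end{prp}

\begin{proof}
Conjugate subgroups have isomorphic crossed products, which gives (a). Property $\mathrm P(s,\delta)$ passes from a subgroup to any larger one, so both inequalities in (b) follow from Proposition~\ref{P:crit}.

For (c), fix $t\ge0$. Call a pair $(e,c)$ in $M_\infty(A)_+$ a \emph{$t$-pair} if
\[
\sup_{\tau\in T(A)}d_\tau(e)+t<\inf_{\tau\in T(A)}d_\tau(c).
\]
Then $\rc(B_H)>t$ if and only if $e\not\lesssim c$ in $B_H$ for some $t$-pair. One direction follows from the definition of $\rc$. For the other, apply Proposition~\ref{P:crit}(2) with $t+\delta<s<\rc(B_H)$.

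Countably many $t$-pairs suffice for this test. Indeed, let $(e,c)$ be a $t$-pair with $e\not\lesssim c$ in $B_H$. For a small rational $\eta>0$ we have $(e-2\eta)_+\not\lesssim c$, and, by compactness of $T(A)$, the pair $(e,(c-2\eta)_+)$ is still a $t$-pair. Choose $e_0$ and $c_0$ from a fixed countable dense subset of $M_\infty(A)_+$, within $\eta$ of $e$ and $c$. Then $((e_0-\eta)_+,(c_0-\eta)_+)$ is a $t$-pair for which comparison fails in $B_H$.

It remains to consider one pair $e,c\in M_k(A)_+$. The set of $H$ such that $e\not\lesssim c$ in $B_H$ is the union over $n$ of the complements of the sets
\[
\{H:\|x^*cx-e\|<1/n\text{ for some }x\in M_k(B_H)\}.
\]
These sets are open. Indeed, $x$ can be chosen to involve only finitely many group elements, and the same $x$ works for every subgroup containing them.
\end{proof}

\section{Computation of the radius of comparison of $A\rtimes_\alpha H$}\label{S:comp}

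We return to the algebra $A$ and the action $\alpha$ of Construction~\ref{Ctn}, and fix a subgroup $H$. By Proposition~\ref{P:basic} and Theorem~\ref{T:quoted}(3), the results of Section~\ref{S:nec} apply.

\begin{prp}\label{P:upper}
We have $\rc(A\rtimes_\alpha H)\le\rho(H)$.
\end{prp}

\begin{proof}
Let $\rho(H)<s<\infty$, and choose $t$ and $\delta>0$ with $\rho(H)<t$ and $t+4\delta<s$. By Proposition~\ref{P:crit}(2), it suffices to verify $\mathrm P(s,\delta)$. So let $e,c\in M_\infty(A)_+$ satisfy $d_\tau(e)\le\delta$ and $d_\tau(c)\ge s$ on $T(A)$. Let $\ep>0$ be so small that $d_\tau((c-3\ep)_+)>t+4\delta$ on $T(A)$. We show that $(e-4\ep)_+\lesssim c$ in $A\rtimes_\alpha H$.

\emph{Reduction to a finite stage.}
Choose positive matrices $e_0$ and $c_0$ over $S=C_{n,j}$, where $j=j_n$, whose images are within $\ep$ of $e$ and $c$. Let $\zeta\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\ep]$ and to $1$ on $[2\ep,\infty)$. Then
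\[
\tau(\zeta(e_0))<2\delta\qquad\text{and}\qquad\tau(\zeta(c_0))>t+4\delta
\]
for all $\tau\in T(A)$. By weak* compactness, after moving to a later stage we may assume that these inequalities hold for all $\tau\in T(S)$. We may also assume that
\begin{equation}\label{E:late}
(t+1/j!)/\kappa_n<t+2\delta .
\end{equation}
Put $e_1=(e_0-2\ep)_+$ and $c_1=(c_0-\ep)_+$. In $A$ we have $(e-4\ep)_+\lesssim(e_1-\ep)_+$ and $c_1\lesssim c$. Moreover,
\begin{equation}\label{E:gap}
d_\tau(e_1)+t+2\delta<d_\tau(c_1)\qquad\text{for all }\tau\in T(S).
\end{equation}

\emph{Comparison over the cones.}
By Lemma~\ref{L:data}(1), every $H$-orbit in $\Omega_i$ has at least $w_i/t$ points. For each $i\le j$, use Lemma~\ref{L:castle} to cover the compact set $\{\omega\in\Omega_i:\omega|_{F_j}\ne0\}$ by a castle whose towers have height at least $w_i/t$. Index all these towers by $l$. The $l$-th tower has base $U_l\subseteq\Omega_{i(l)}$ and elements $h_{l,1},\dots,h_{l,k_l}$. Write $X_l=X_{w_{i(l)},j}$ and $M=p_nM_{j!}p_n$.

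Let $D$ be the algebra of all tuples $(y,(f^l)_l)$ such that
\[
y\in M,\qquad f^l\in C\big([0,1]\times U_l\times X_l,\ M_{k_l}\otimes M\big),\qquad f^l(0,\cdot,\cdot)=1\otimes y .
\]
This algebra is recursive subhomogeneous. By Theorem~\ref{T:quoted}(2) and \eqref{E:late},
\[
\rc(D)\le\max_l\frac{1+2w_{i(l)}j!}{2k_l\kappa_nj!}<t+2\delta .
\]

Since the levels are disjoint, there is a homomorphism $D\to p_n(\cC_\infty\rtimes_\gamma H)p_n$ defined as follows. It sends $(y,(1\otimes y)_l)$ to the constant $y$. For a matrix unit $E_{a,b}\in M_{k_l}$ and $f\in C_0((0,1]\times U_l\times X_l,M)$, viewed as an element of $\cC_\infty$, it sends $E_{a,b}\otimes f$ to $u_{h_{l,a}}fu_{h_{l,b}}^*$.

For $f\in S$, the function $R_{\infty,n}f-f(0)$ vanishes off the cones over the castles. So $R_{\infty,n}|_S$ factors through $D$, by way of the unital homomorphism which sends $f$ to the tuple with $y=f(0)$ and
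\[
f^l(\lambda,\omega,x)=\diag\big(f_{i(l)}(\lambda\,h_{l,a}\omega)(x)\big)_{a=1}^{k_l}.
\]
Now \eqref{E:gap} gives $R_{\infty,n}(e_1)\lesssim R_{\infty,n}(c_1)$ in $p_n(\cC_\infty\rtimes_\gamma H)p_n$.

\emph{Comparison in the limit.}
Since $\cC_\infty\rtimes_\gamma H=\varinjlim\cC_m\rtimes_\gamma H$, there is $m>n$ such that
\[
(R_{m,n}(e_1)-\ep)_+\lesssim R_{m,n}(c_1)\quad\text{in }p_n(\cC_m\rtimes_\gamma H)p_n .
\]
By \eqref{E:gap} and comparison in $\cQ$, we also have $\Psi_{m,n}(e_1)\lesssim\Psi_{m,n}(c_1)$ in $(p_m-p_n)\cQ(p_m-p_n)$. Adding these relations and using \eqref{E:split} and \eqref{E:corner}, we get $(\phi_{m,n}(e_1)-\ep)_+\lesssim\phi_{m,n}(c_1)$ in $C_m\rtimes_{\alpha^m}H$. Hence $(e-4\ep)_+\lesssim c$ in $A\rtimes_\alpha H$.
\end{proof}

For the lower bound we use Villadsen's Chern class obstruction. If $\mathcal L$ is the tautological line bundle over $S^2$, then the bundle $\mathcal L^{\times\nu}$ over $(S^2)^\nu$ does not embed in a trivial bundle of rank less than $2\nu$; see \cite{Vil} and \cite[Remark 4.2]{AHS}.

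\begin{prp}\label{P:lower}
We have $\rc(A\rtimes_\alpha H)\ge\rho(H)$.
\end{prp}

\begin{proof}
Let $\omega\in\Omega_i$ have a finite orbit $H\omega=\{h_1\omega,\dots,h_m\omega\}$ of size $m$, with $h_1=1$, and suppose that $w=w_i>0$. By Lemma~\ref{L:data}(1), it suffices to prove that $\rc(A\rtimes_\alpha H)\ge w/m$.

Fix $n$. Let $j$ be so large that $p_n\in M_{j!}$ and $\nu=\lfloor wj!\rfloor>0$. Let $P$ be a projection of rank $\nu$ in a matrix algebra over $p_nV_{w,j}p_n$ which represents the pullback of $\mathcal L^{\times\nu}$ to $X_{w,j}$. Choose a continuous function $f\colon Z_{i,n}\to[0,1]$ with $f(0)=0$ and $f(\omega)=1$, whose translates by $h_1,\dots,h_m$ are pairwise orthogonal. Let $a\in M_\infty(C_n)_+$ be $fP$ on $Z_{i,n}$, and zero on the other components.

By \eqref{E:corner}, the elements $\gamma_{h_1}(a),\dots,\gamma_{h_m}(a)$ are unitarily equivalent over $C_n\rtimes_{\alpha^n}H$. They are orthogonal, and their sum has pointwise rank at most $\nu$ over a unital homogeneous subalgebra of $C_n$ with matrix size $\kappa_nj!$. Therefore
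\[
d_\tau(a)\le\frac{\nu}{m\kappa_nj!}\qquad\text{for all }\tau\in T(A\rtimes_\alpha H).
\]
Let $s$ be rational with $0<s<2\nu/(mj!)$, and let $b$ be a projection over $p_n\cQ^0p_n$ with $\tr(b)=\kappa_ns$. Then $d_\tau(b)=s$ for all $\tau\in T(A\rtimes_\alpha H)$.

Suppose that $a\lesssim b$ in $A\rtimes_\alpha H$. Then, for some $N>n$,
\[
(\phi_{N,n}(a)-\tfrac12)_+\lesssim\phi_{N,n}(b)\quad\text{in }p_N(\cC_N\rtimes_\gamma H)p_N .
\]
Evaluation at the points of $H\omega$, together with the permutation representation of $H$, defines a homomorphism $\cC_N\rtimes_\gamma H\to M_m\otimes V_w$. It sends $\phi_{N,n}(a)$ to the orthogonal sum $E_{1,1}\otimes P+1\otimes\Psi_{N,n}(a)$. It sends $\phi_{N,n}(b)$ to a projection over $\cQ^0$ of trace $m\kappa_Ns\le ms$.

So $P$ is subequivalent to this constant projection in $V_w$, and hence in $V_{w,j'}$ for some $j'\ge j$. At that stage, the restriction of $P$ to a suitable product of $\nu'=\nu j'!/j!$ spheres represents $\mathcal L^{\times\nu'}$. The constant projection has rank at most $msj'!<2\nu'$. This is a contradiction.

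It follows that $\rc(A\rtimes_\alpha H)\ge s-\nu/(m\kappa_nj!)$. Let $s$ increase to $2\nu/(mj!)$, then let $j\to\infty$, and finally let $n\to\infty$. The right hand side tends to $w/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The algebra $A_r$ is a simple unital AH algebra with stable rank one by Proposition~\ref{P:basic}. If $\rho$ is admissible, then Construction~\ref{Ctn} gives a pointwise outer action on an algebra $A$ with $\rc(A\rtimes_\alpha H)=\rho(H)$ for all $H$, by Propositions~\ref{P:basic}, \ref{P:upper} and~\ref{P:lower}. Proposition~\ref{P:indep} shows that $A\cong A_r$. This proves (1)$\Rightarrow$(2). Theorem~\ref{T:quoted}(3) gives (2)$\Rightarrow$(3), and Proposition~\ref{P:nec} gives (3)$\Rightarrow$(1).
\end{proof}

\end{document}
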